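\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bool}{\{0,1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{Optimal Low-Degree Testing Over Boolean Slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many queries are needed to test whether a function $f:\bool^n_k\to G$, from the strings of Hamming weight $k$ to an Abelian group, is a polynomial of degree at most $d$. Amireddy, Behera, Srinivasan, Sudan and Willumsgaard recently gave a test with $\exp(d^{O(1)})$ queries that rejects $\eps$-far functions with probability $\Omega(\eps)$. We reduce the number of queries to $2^{O(d)}$, for every slice and every group. This is optimal up to the constant in the exponent. For $G=\Z_2$ and the balanced slice with $n\ge Cd^2$, we show that $2^{d+1}$ queries reject with probability $\Omega(\min\{1,2^d\eps\})$. Thus $O(2^d+1/\eps)$ queries suffice, as they do on the cube. The same holds whenever $d(d+|n-2k|)$ is at most a small multiple of $n$.

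The proofs rest on two new tools. One is a correction procedure that halves the average distance from degree $d$ on the cubes embedded in the slice. The other is a maximal inequality that yields a hypergraph agreement theorem with loss $2^{O(d)}$.
\end{abstract}

\section{Introduction}

A low-degree test reads a few values of a function and decides whether the function is close to a polynomial of degree at most $d$. On the Boolean cube, the dependence of the query complexity on $d$ is well understood. For $\Z_2$-valued functions, Alon, Kaufman, Krivelevich, Litsyn and Ron~\cite{AKKLR} showed that $\Omega(2^d+1/\eps)$ queries are needed to detect distance $\eps$. Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman~\cite{BKSSZ} proved the matching upper bound. For values in an arbitrary Abelian group, the tests of Bafna, Srinivasan and Sudan~\cite{BSS} and of Amireddy, Srinivasan and Sudan~\cite{ASS} make $2^{O(d)}$ queries and reject with probability $\Omega(\eps)$.

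This paper concerns the slice $\bool^n_k$, the set of strings with exactly $k$ ones. David, Dinur, Goldenberg, Kindler and Shinkar~\cite{DDGKS} gave a linearity test for $\Z_2$-valued functions on slices. Kalai, Lifshitz, Minzer and Ziegler~\cite{KLMZ}, and for linearity also Larsen, Mittal, Richelson and Roy~\cite{LMRR}, studied the low-soundness regime over $\Z_2$, which we do not address. The work closest to ours is that of Amireddy, Behera, Srinivasan, Sudan and Willumsgaard~\cite{ABSSW}. They handle every degree and every Abelian group by restricting the function to a random cube inside the slice. To reject with probability $\Omega(\eps)$, their test uses $\exp(d^{O(1)})$ queries, both for $k=n/2$ and for $4d\le k\le n/2$. To our knowledge this is the best previous bound, whereas the lower bound is $\Omega(2^d)$. We show that the correct order of growth is single-exponential.

\subsection{Our results}

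Let $\delta_d(f)$ be the relative Hamming distance from $f$ to the nearest polynomial of degree at most $d$. Throughout, $d\ge1$, since for $d=0$ one simply compares two random values. Implicit constants are absolute.

\begin{theorem}[{\bf Low-degree test over every slice}]\label{thm:main}
For every Abelian group $G$ and all $d\ge1$ and $0\le k\le n$, there is a non-adaptive test with $2^{O(d)}$ queries such that, for every $f:\bool^n_k\to G$:
\begin{itemize}
\item (Completeness) If $\delta_d(f)=0$, the test always accepts.
\item (Soundness) The test rejects with probability at least $\delta_d(f)/2$.
\end{itemize}
\end{theorem}

Over $\Z_2$ and near the middle of the cube, we determine the answer up to a constant factor.

\begin{theorem}[{\bf Optimal test over $\Z_2$}]\label{thm:z2}
There is an absolute constant $c>0$ such that, whenever $d(d+|n-2k|)\le cn$, there is a non-adaptive test with $2^{d+1}$ queries such that, for every $f:\bool^n_k\to\Z_2$:
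\begin{itemize}
\item (Completeness) If $\delta_d(f)=0$, the test always accepts.
\item (Soundness) The test rejects with probability $\Omega(\min\{1,2^d\delta_d(f)\})$.
\end{itemize}
By repetition, $O(2^d+1/\eps)$ queries detect distance $\eps$ with probability $1/2$.
\end{theorem}

\begin{remark}
Section~\ref{sec:lower} proves matching lower bounds for tests with perfect completeness. Such a test needs $2^{d+1}$ queries in order to reject at all, and with $q$ queries it cannot guarantee a rejection probability above $q\,\delta_d(f)$. Moreover, for $9d\le k\le n/2$, non-adaptive tests can achieve $O(2^d+1/\eps)$ for all $\eps$ only if $d(d+n-2k)=O(n)$.
\end{remark}

Both theorems come from a reduction to the cube. A \emph{$k$-matching} $M$ is a set of $k$ disjoint pairs in $[n]$. It defines the $k$-dimensional cube
\[
Q_M=\{x\in\bool^n_k:\ x_a\ne x_b\text{ for all }\{a,b\}\in M\}.
\]
We write $f^{(M)}$ for the restriction of $f$ to $Q_M$.

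\begin{theorem}[{\bf Reduction to the cube}]\label{thm:reduction}
Let $1\le d<k\le n/2$, let $f:\bool^n_k\to G$, and let $M$ be a uniformly random $k$-matching.
\begin{enumerate}
\item[(a)] We have $\E_M[\delta_d(f^{(M)})]\ge 2^{-O(d)}\,\delta_d(f)$.
\item[(b)] If $d(d+n-2k)\le cn$, where $c>0$ is a suitable absolute constant, then
\[
\E_M\big[\min\{\delta_d(f^{(M)}),2^{-d}\}\big]\ \ge\ \tfrac1{96}\min\{\delta_d(f),2^{-d}\}.
\]
\end{enumerate}
\end{theorem}

\subsection{Technical contributions}

The test is that of~\cite{ABSSW}, and the embedded cubes appear earlier in~\cite{ABSS}. We also follow~\cite{ABSSW} in using the monomial basis of Anstee, R\'onyai and Sali~\cite{ARS}. The analysis has three new ingredients.

\begin{enumerate}
\item {\bf Correction by a weighted vote.} For part (b), each cube votes on the values of $f$, with a weight that decreases continuously with its distance from degree $d$. The spectral gap of random transpositions shows that one round of voting halves the average distance. Iterated self-correction has been used to test Tanner codes~\cite{DDHR}, and expansion has been used to test Reed--Muller codes~\cite{KM}. What is new here is the choice of weights and the energy estimate that makes the vote contract.

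\item {\bf Stopping the induction at size $O(d)$.} For part (a) on the balanced slice, we use the induction of~\cite{BKSSZ,BSS} as adapted in~\cite{ABSSW}. That adaptation stops when $d^{O(1)}$ coordinates remain, and then pays for the number of matchings on them. We continue until $O(d)$ coordinates remain, and we show that exponentially many matchings, rather than factorially many, characterize low degree.

\item {\bf A single-exponential agreement theorem.} As in~\cite{DDGKS,ABSSW}, imbalanced slices are handled by an agreement test. The theorem of Dinur, Filmus and Harsha~\cite{DFH} used in~\cite{ABSSW}, which extends that of Dinur and Steurer~\cite{DS}, loses a factor $\exp(d^{O(1)})$. Theorem~\ref{thm:agree} loses only $O(30^d)$. Its proof uses a maximal inequality in the spirit of the Efron--Stein decomposition.
\end{enumerate}

\subsection{Open problems}

We do not determine the constant in the exponent of Theorem~\ref{thm:main}, and we have not tried to optimize it. For $G=\mathbb R$ we do not know the right constant even on the cube. For $G=\Z_2$, do $O(2^d/\eps)$ queries suffice on every slice?

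\subsection{Organization}

Section~\ref{sec:prelims} collects the tools, and Section~\ref{sec:overview} derives Theorems~\ref{thm:main} and~\ref{thm:z2} from Theorem~\ref{thm:reduction}. Section~\ref{sec:char} treats local characterizations. Section~\ref{sec:sharp} proves Theorem~\ref{thm:reduction}(b), and Sections~\ref{sec:balanced} and~\ref{sec:imbalanced} prove Theorem~\ref{thm:reduction}(a). The lower bounds are in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelims}

Polynomials are multilinear, with coefficients in $G$, and $x^A=\prod_{i\in A}x_i$. A function on a set of Boolean strings is \emph{degree-$d$} if it agrees there with a polynomial of degree at most $d$. We write $\delta(f,g)$ for relative Hamming distance, and we identify strings with their supports when convenient. The falling factorial $(r)_j=r(r-1)\cdots(r-j+1)$ satisfies $(r)_j\ge(r/e)^j$ for integers $0\le j\le r$.

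\subsection{Low-degree testing and analytic tools}

We use the following published results.

\begin{theorem}[{\bf Tests over the cube}]\label{thm:cube}
Let $k>d$. There are non-adaptive tests for functions $g:\bool^k\to G$ that always accept degree-$d$ functions and have the following guarantees.
\begin{enumerate}
\item[(i)] {\rm(\cite{BSS}; \cite[Theorem 1.1]{ASS})} For every $G$: $2^{O(d)}$ queries and rejection probability at least $\delta_d(g)/2$.
\item[(ii)] {\rm(\cite[Theorem 1]{BKSSZ})} For $G=\Z_2$: $2^{d+1}$ queries and rejection probability $\Omega(\min\{1,2^d\delta_d(g)\})$.
\end{enumerate}
\end{theorem}

\begin{fact}[{\bf Level inequalities}, {\cite[Section 9.5]{OD}}]\label{fact:level}
If $E\subseteq\bool^k$ has density $\alpha>0$ and $1\le j\le2\ln(1/\alpha)$, then the Fourier coefficients of its indicator satisfy $\sum_{|A|\le j}\widehat{1_E}(A)^2\le\alpha^2\big(\frac{2e}{j}\ln\frac1\alpha\big)^j$.
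\end{fact}

\begin{fact}[{\bf Spectral gap of transpositions}, \cite{DiaSha}]\label{fact:gap}
Let $S_N$ act transitively on a set $\Omega$, and let $h$ map $\Omega$ to a Euclidean space. For uniform $\omega\in\Omega$,
\[
\Var(h):=\E_\omega\|h(\omega)-\E h\|^2\le\frac1{2N}\,\E_\omega\sum_{\sigma\text{ a transposition}}\|h(\sigma\omega)-h(\omega)\|^2.
\]
\end{fact}

Fact~\ref{fact:gap} restates that the Laplacian of the transposition graph on $S_N$ has spectral gap $N$.

\subsection{Bases for functions on slices}

Consider a \emph{mixed domain} $X=\bool^r\times\bool^n_k$, with cube variables $x$ and slice variables $y$. A set $T\subseteq[n]$ is \emph{ballot} if $|T\cap J|\le|J|/2$ for every suffix $J=\{i,\dots,n\}$. For each ballot set $T$, fix a matching $M_T$ that pairs every element of $T$ with a larger element outside $T$. Such a matching can be built greedily from the right.

A polynomial is \emph{standard} if $T$ is ballot in each of its monomials $x^Ay^T$. A monomial of a polynomial is \emph{leading} if it has maximum degree and, subject to that, maximum $\sum_{i\in T}i$. An \emph{$(A,T)$-face} is a subcube of $X$ in which the variables $x_i$ with $i\in A$ are free, each pair of $M_T$ takes the values $01$ and $10$, and all other variables are fixed.

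The next lemma is a form of the basis theorem of~\cite{ARS} (see also~\cite{HR,ABSSW}). We include a proof that works over every Abelian group.

\begin{lemma}[{\bf Standard polynomials}]\label{lem:basis}
\leavevmode
\begin{enumerate}
\item[(i)] Every polynomial agrees on $X$ with a standard polynomial of no larger degree.
\item[(ii)] If $x^Ay^T$ is a leading monomial of a nonzero standard polynomial $R$, then $R$ has degree exactly $|A|+|T|$ on every $(A,T)$-face.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $T$ is not ballot, and let $J$ be the shortest suffix that witnesses this. Then $|J|=2j-1$ and $|T\cap J|=j$ for some $j$. Put $H=[n]\setminus(J\setminus T)$ and $\sigma=\sum_{i\in H}y_i$. Only $j-1$ coordinates lie outside $H$, so $\sigma+j-1-k\in\{0,\dots,j-1\}$ on the slice. By Vandermonde's identity,
\[
0=\binom{\sigma+j-1-k}{j}=\sum_{B\subseteq H,\ |B|\le j}\binom{j-1-k}{j-|B|}\,y^B .
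\]
The coefficients are integers, and they equal $1$ when $|B|=j$. The set $T\cap J$ consists of the $j$ largest elements of $H$. Multiplying by $y^{T\setminus J}$ therefore expresses $y^T$ as an integer combination of monomials that have smaller degree, or the same degree and a smaller sum of indices. Repeating this replacement proves (i).

(ii) Consider the coefficient of the product of all $|A|+|T|$ free variables of the face. A monomial $x^{A'}y^{T'}$ of $R$ can contribute only if $A'\supseteq A$ and $T'$ meets every pair of $M_T$. By maximality of the degree, $A'=A$ and $T'$ is a transversal of $M_T$. Every transversal other than $T$ has a larger sum than $T$. So only $x^Ay^T$ contributes.
\end{proof}

\begin{observation}\label{obs:D}
Suppose $n\ge2d$, and let $D$ be the last $2d$ slice coordinates. A monomial of degree at most $d$ is standard if and only if its part in $D$ is ballot in $D$. Hence a standard polynomial of degree at most $d$ remains standard when variables outside $D$ are replaced by constants, or by other variables outside $D$ or their negations. It also remains standard when unused coordinates outside $D$ are deleted.
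\end{observation}

\subsection{Polynomial distance lemmas}

On a cube, distinct degree-$d$ functions differ on at least a $2^{-d}$ fraction of the points. This is the classical distance lemma (see~\cite{ABSS} for the group-valued form). On slices we need only a crude bound, in the style of~\cite{ABPSS}.

\begin{lemma}[{\bf Distance over mixed domains}]\label{lem:dist}
If $\min\{k,n-k\}\ge\max\{d,n/4\}$, then a nonzero standard polynomial of degree at most $d$ is nonzero on at least a $2^{-6d}$ fraction of $\bool^r\times\bool^n_k$.
\end{lemma}

\begin{proof}
Let $x^Ay^T$ be a leading monomial, and let $j=|T|$. There are $2^{r-|A|}\binom{n-2j}{k-j}$ disjoint $(A,T)$-faces, and each contains a nonzero value. So the fraction is at least
\[
2^{-|A|}\frac{(k)_j(n-k)_j}{(n)_{2j}}\ge2^{-|A|}\Big(\frac3{16e^2}\Big)^j\ge2^{-6d}.\qedhere
\]
\end{proof}

\subsection{Gluing of local polynomials}

A \emph{substitution} $\rho$ replaces a variable $z_b$ by one of $0$, $1$, $z_a$, $1-z_a$ and then multilinearizes. Its \emph{hyperplane} is the set of points at which $z_b$ equals its replacement. The polynomials $R$ and $\rho R$ agree on this hyperplane.

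Substitutions are \emph{independent} if they replace distinct variables, none of which occurs in any of the replacements. Independent substitutions are commuting idempotent additive maps that do not increase degree. The following lemma is due to~\cite{BSS,ASS} for stars and matchings, and we give a direct formula.

\begin{lemma}[{\bf Gluing}]\label{lem:glue}
Let $\rho_1,\dots,\rho_t$ be independent substitutions. Let $P_1,\dots,P_t$ be polynomials of degree at most $d$ with $\rho_i\rho_j(P_i-P_j)=0$ for all $i\ne j$. Then some polynomial $P$ of degree at most $d$ satisfies $\rho_lP=\rho_lP_l$ for all $l$.
\end{lemma}

\begin{proof}
Take $P=\sum_i\rho_i\prod_{j<i}(1-\rho_j)P_i$. Applying $\rho_l$ kills the terms with $i>l$, and allows $P_i$ to be replaced by $P_l$ in the others. The sum then telescopes to $\rho_l\big(1-\prod_{j\le l}(1-\rho_j)\big)P_l=\rho_lP_l$.
\end{proof}

A graph with at least $2t^2$ edges contains a star or a matching with $t$ edges. Otherwise, the at most $2(t-1)$ vertices of a maximal matching would meet every edge while having degree below $t$. In either case the $t$ edges support independent substitutions: replace the leaves of the star, or one endpoint of each matching edge.

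\section{The Testing Algorithm and Proof Overview}\label{sec:overview}

Complementing all coordinates preserves degree, so we may assume $k\le n/2$. If $k\le d$, every function is degree-$d$ and there is nothing to test. For $k>d$ the basic test is as follows.
\begin{enumerate}
\item Sample a uniformly random $k$-matching $M$.
\item Run a test from Theorem~\ref{thm:cube} on $f^{(M)}$, and return its answer.
\end{enumerate}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:z2}, assuming Theorem~\ref{thm:reduction}]
Restrictions of degree-$d$ functions are degree-$d$, which gives completeness. By Theorems~\ref{thm:cube}(i) and~\ref{thm:reduction}(a), the basic test rejects with probability at least $\alpha\,\delta_d(f)$, where $\alpha=2^{-O(d)}$. Running it $\lceil1/\alpha\rceil$ times raises this to $1-e^{-\delta_d(f)}\ge\delta_d(f)/2$. Theorem~\ref{thm:z2} follows from Theorems~\ref{thm:cube}(ii) and~\ref{thm:reduction}(b), with a single run.
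\end{proof}

\paragraph{Nearly balanced slices.} Transposing two coordinates of $M$ retains at least half of $Q_M$. We show that the truncated distance of $f^{(M)}$ from degree $d$ rarely changes much under this move. Its squared changes over all moves sum to $O(d(d+n-2k))$, relative to the natural scale, whereas the spectral gap is of order $n$. When the gap is larger, the cubes through a point almost agree on its value, and a vote improves $f$.

\paragraph{All slices.} On the balanced slice we reveal $M$ one edge at a time. When $2m$ coordinates remain, a large distance collapses with probability $O(d^2/m^2)$. Continuing down to $m=O(d)$ costs a factor $2^{O(d)}$, and so does the base case. An imbalanced slice is then covered by smaller slices, whose nearest polynomials are combined coefficient by coefficient.

\section{Local Characterization of Low-Degree Functions}\label{sec:char}

On a mixed domain, $Q_M$ denotes the product of $\bool^r$ with the cube of $M$. The next two statements are quantitative versions of the characterizations in~\cite[Section 4]{ABSSW}.

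\begin{proposition}[{\bf Many matchings detect high degree}]\label{prop:char}
Let $k\le n/2$. If $F:\bool^r\times\bool^n_k\to G$ is not degree-$d$, then $F^{(M)}$ is not degree-$d$ for at least a $2^{-n}$ fraction of the $k$-matchings $M$.
\end{proposition}

\begin{proof}
Extend each $M_T$ with $|T|\le k$ to a $k$-matching. This gives a family $\mathcal M$ of at most $2^n$ matchings, independent of $F$. Represent $F$ by a standard polynomial, and discard the monomials $x^Ay^T$ with $|T|>k$, which vanish on the domain. A leading monomial $x^Ay^T$ has degree above $d$. The cube of the extension of $M_T$ contains an $(A,T)$-face. By Lemma~\ref{lem:basis}(ii), $F^{(M)}$ is not degree-$d$ for this member $M$ of $\mathcal M$.

The same argument applies after permuting the slice coordinates of $F$. Hence every permuted copy of $\mathcal M$ contains a detecting matching. Each member of a randomly permuted copy is uniform, so a union bound finishes the proof.
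\end{proof}

For $f:\bool^r\times\bool^n_k\to G$, write $\Lambda(f)=\E_M[\delta_d(f^{(M)})]$.

\begin{lemma}[{\bf Robust characterization}]\label{lem:base}
Let $f:\bool^r\times\bool^{2m}_m\to G$ and $0<\theta\le\min\{\delta_d(f),2^{-d-1}\}$. Then $\Lambda(f)\ge8^{-m}\theta$.
\end{lemma}

\begin{proof}
Call $M$ good if some degree-$d$ function $P_M$ satisfies $\delta(f^{(M)},P_M)<2^{-m}\theta$. It suffices to show that at least a $4^{-m}$ fraction of the matchings are not good. Suppose otherwise.

Each fiber $\bool^r\times\{y\}$ lies in a fraction $2^m/\binom{2m}m\ge2^{-m}$ of the cubes $Q_M$, and hence in a good one. It forms a $2^{-m}$ fraction of any cube containing it. So for every such good $M$, the distance between $P_M$ and $f$ on the fiber is less than $\theta$. Since $2\theta\le2^{-d}$, all these $P_M$ coincide on the fiber.

Their common values define a function $F$ with $\delta(f,F)<\theta$ and $F^{(M)}=P_M$ for all good $M$. By Proposition~\ref{prop:char}, $F$ is degree-$d$. This contradicts $\theta\le\delta_d(f)$.
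\end{proof}

\section{Nearly Balanced Slices}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:reduction}(b). Set $\tau=2^{-d-4}$ and $s=n-2k$. For a function $g$ on a cube, let $\phi(g)=\min\{\delta_d(g),\tau\}$.

\subsection{Stability of the distance on a cube}

In $\bool^k$, let $\cH_1$ be the family of hyperplanes $z_b=0$ and $z_b=1$. Let $\cH_2$ be the family of hyperplanes $z_b=z_a$ and $z_b=1-z_a$. Each of these hyperplanes is a cube of dimension $k-1$.

\begin{lemma}[{\bf Stability}]\label{lem:stable}
There is an absolute constant $C_1\ge1$ such that, for every $g:\bool^k\to G$ and $j\in\{1,2\}$,
\[
\sum_{H\in\cH_j}\big(\phi(g|_H)-\phi(g)\big)^2\le C_1d^j\,\tau\,\phi(g).
\]
\end{lemma}

\begin{proof}
Let $\delta=\delta_d(g)$. The case $\delta=0$ is trivial.

\emph{Small distance: $0<\delta\le3\tau$.} Let $E$ be the set on which $g$ differs from its nearest degree-$d$ function. The two hyperplanes supported on a $j$-set $A$ contain $E$ with densities $\delta\pm\widehat{1_E}(A)$. These densities are at most $2\delta<2^{-d-1}$, so they equal the corresponding values of $\delta_d(g|_H)$. Truncation at $\tau$ does not increase differences. By Fact~\ref{fact:level}, the sum is therefore at most $2\delta^2(2e\ln(1/\delta))^j$.

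The function $\delta\ln^j(1/\delta)$ is increasing on $(0,e^{-2}]$, and $3\tau<e^{-2}$. So this bound is $O(d^j\tau\delta)$. Finally, $\delta\le3\phi(g)$.

\emph{Large distance: $\delta>3\tau$.} Now $\phi(g)=\tau$. Each term is at most $\tau^2$, and it vanishes unless $\delta_d(g|_H)<\tau$. Let $t=\lceil8\ln(1/\tau)\rceil=O(d)$. It suffices to show that fewer than $(2t)^j$ hyperplanes in $\cH_j$ satisfy $\delta_d(g|_H)<\tau$.

Otherwise, there are $t$ such hyperplanes $H_1,\dots,H_t$ defined by independent substitutions $\rho_1,\dots,\rho_t$. Choose polynomials $P_i$ of degree at most $d$ that are within distance less than $\tau$ of $g$ on $H_i$. For $i\ne l$, the polynomials $P_i$ and $P_l$ differ on less than a $4\tau<2^{-d}$ fraction of the cube $H_i\cap H_l$. Hence they agree there, that is, $\rho_i\rho_l(P_i-P_l)=0$. Lemma~\ref{lem:glue} gives a polynomial $P$ of degree at most $d$ that equals $P_i$ on each $H_i$.

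Let $Z$ count the hyperplanes $H_i$ that contain a uniformly random point. Then $Z$ is binomial with parameters $t$ and $1/2$, and $\E[Z\cdot1_{g\ne P}]\le t\tau/2$. By Hoeffding's inequality,
\[
\delta(g,P)\le\frac{t\tau/2}{t/4}+\Pr[Z\le t/4]\le2\tau+e^{-t/8}\le3\tau .
\]
This contradicts $\delta>3\tau$.
\end{proof}

\subsection{One round of correction}

For $f:\bool^n_k\to G$, let $\Phi(f)=\E_M[\phi(f^{(M)})]$. Fix $c=1/(864C_1)$.

\begin{lemma}[{\bf Correction}]\label{lem:correct}
Suppose $d(d+s)\le cn$ and $\Phi(f)\le\tau/6$. Then there is $F:\bool^n_k\to G$ with $\delta(f,F)\le2\Phi(f)$ and $\Phi(F)\le\Phi(f)/2$.
\end{lemma}

\begin{proof}
Write $\phi(M)=\phi(f^{(M)})$ and $\Phi=\Phi(f)$.

\paragraph{The energy.} Write $M'\sim M$ if $M'\ne M$ and $M'$ is the image of $M$ under a transposition of $[n]$. Each neighbor arises from at most two transpositions, and there are two kinds of neighbors.
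\begin{itemize}
\item Two edges are paired up differently. Then $Q_M\cap Q_{M'}$ is a hyperplane of type $\cH_2$ in both cubes. Each such hyperplane of $Q_M$ arises from exactly one neighbor.
\item One endpoint is replaced by an unmatched vertex. Then $Q_M\cap Q_{M'}$ is a hyperplane of type $\cH_1$ in both cubes. Each such hyperplane of $Q_M$ arises from exactly $s$ neighbors.
\end{itemize}
Compare both $\phi(M)$ and $\phi(M')$ with the value of $\phi$ on the common hyperplane. By symmetry and Lemma~\ref{lem:stable},
\begin{align}
\cE:=\E_M\sum_{M'\sim M}\big(\phi(M)-\phi(M')\big)^2
&\le4\,\E_M\sum_{M'\sim M}\big(\phi(M)-\phi(f|_{Q_M\cap Q_{M'}})\big)^2\notag\\
&\le4C_1\,d(d+s)\,\tau\Phi .\label{eq:energy}
\end{align}
Fact~\ref{fact:gap} gives $\Var(\phi(M))\le\cE/n$. Since $\Phi\le\tau/6$, Chebyshev's inequality yields
\begin{equation}\label{eq:cheb}
\Pr_M[\phi(M)>\tau/3]\le\frac{36\,\cE}{n\tau^2}.
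\end{equation}

\paragraph{The vote.} Let $P_M$ be a degree-$d$ function on $Q_M$ nearest to $f^{(M)}$, and let $w(M)=1-\phi(M)/\tau\in[0,1]$. For $g\in G$, let $\mathbf e_g$ be the corresponding unit vector in $\ell_2(G)$. For $x\in Q_M$, define the probability vector
\[
v_x(M)=w(M)\,\mathbf e_{P_M(x)}+(1-w(M))\,\mathbf e_{f(x)} .
\]
Let $\bar v_x$ be its average over the matchings $M$ with $x\in Q_M$. Define $F(x)$ to be a coordinate at which $\bar v_x$ is largest. Every other coordinate of $\bar v_x$ is then at most $1/2$.

Below, $(x,M)$ is uniform among pairs with $x\in Q_M$, so both marginals are uniform. If $F(x)\ne f(x)$, then $\bar v_x$ has mass at least $1/2$ outside $f(x)$. Hence
\[
\delta(f,F)\le2\,\E_M\big[w(M)\,\delta(f^{(M)},P_M)\big]\le2\Phi ,
\]
because $\delta(f^{(M)},P_M)=\phi(M)$ whenever $w(M)>0$.

\paragraph{The votes are nearly unanimous.} Let $M\sim M'$, with $w(M)\ge w(M')$ and $w(M)>0$. If also $w(M')>0$, then $P_M$ and $P_{M'}$ differ on less than a $4\tau<2^{-d}$ fraction of the cube $Q_M\cap Q_{M'}$, so they agree on it. Thus, whether or not $w(M')>0$, every $x\in Q_M\cap Q_{M'}$ satisfies
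\[
v_x(M)-v_x(M')=\big(w(M)-w(M')\big)\big(\mathbf e_{P_M(x)}-\mathbf e_{f(x)}\big).
\]
The last factor is nonzero for at most $\tau2^k$ points $x$. Therefore
\begin{equation}\label{eq:votes}
2^{-k}\sum_{x\in Q_M\cap Q_{M'}}\|v_x(M)-v_x(M')\|^2\le2\tau\big(w(M)-w(M')\big)^2=\frac2\tau\big(\phi(M)-\phi(M')\big)^2 .
\end{equation}
This inequality is symmetric in $M$ and $M'$, and it is trivial when both weights vanish. So it holds for all neighbors.

Fix $x$. The matchings with $x\in Q_M$ correspond to injections from the ones of $x$ to its zeros. The group $S_{n-k}$ acts transitively on them by permuting the zeros. The transpositions in this group that move $M$ send it to distinct neighbors $M'$ with $x\in Q_{M'}$. Apply Fact~\ref{fact:gap} to $v_x$, average over $x$, and use \eqref{eq:votes} and $2(n-k)\ge n$. This gives
\begin{equation}\label{eq:variance}
\E_{x,M}\|v_x(M)-\bar v_x\|^2\le\frac{2\cE}{n\tau}.
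\end{equation}

\paragraph{The potential drops.} Suppose $\phi(M)\le\tau/3$ and $P_M(x)\ne F(x)$. At the coordinate $P_M(x)$, the vector $v_x(M)$ is at least $2/3$, while $\bar v_x$ is at most $1/2$. So $\|v_x(M)-\bar v_x\|^2\ge1/36$. We bound $\phi(F^{(M)})$ by $\delta(F^{(M)},P_M)$ when $\phi(M)\le\tau/3$, and by $\tau$ otherwise. Then \eqref{eq:variance}, \eqref{eq:cheb} and \eqref{eq:energy} give
\[
\Phi(F)\le36\cdot\frac{2\cE}{n\tau}+\tau\cdot\frac{36\,\cE}{n\tau^2}=\frac{108\,\cE}{n\tau}\le432\,C_1c\,\Phi=\frac\Phi2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}(b)]
Suppose $\Phi(f)\le\tau/6$, and apply Lemma~\ref{lem:correct} repeatedly. For fixed $n,k,d$, the potential $\Phi$ takes only finitely many values. So we reach a function $F$ with $\Phi(F)=0$, and $F$ is degree-$d$ by Proposition~\ref{prop:char}. The total distance moved is at most $2\Phi(f)(1+\frac12+\cdots)=4\Phi(f)$. Hence every $f$ satisfies
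\[
\Phi(f)\ge\min\{\delta_d(f)/4,\ \tau/6\}\ge\tfrac1{96}\min\{\delta_d(f),2^{-d}\}.\qedhere
\]
\end{proof}

\section{The Balanced Slice in Every Dimension}\label{sec:balanced}

We now treat the balanced slice with no assumption relating $n$ and $d$. Throughout this section, $f:X\to G$ with $X=\bool^r\times\bool^{2m}_m$, and
\[
t=24d,\qquad m_0=4t,\qquad\eps_0=2^{-17d},\qquad\eps_1=2^{-3d-8}.
\]

\subsection{Small distance case}

As in~\cite{ABSSW}, we use a second moment. An elementary density estimate replaces their sampling lemma and works for every $m\ge1$.

\begin{lemma}[{\bf Small distance}]\label{lem:small}
If $\delta:=\delta_d(f)\le\eps_1$, then $\Lambda(f)\ge\delta/2$.
\end{lemma}

\begin{proof}
Let $P$ be a nearest degree-$d$ function, and put $\delta_M=\delta(f^{(M)},P^{(M)})$. Then $\E\delta_M=\delta$. If $\delta_M\le2^{-d-1}$, then $\delta_d(f^{(M)})=\delta_M$. So in all cases
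\begin{equation}\label{eq:quad}
\delta_d(f^{(M)})\ge\delta_M-2^{d+1}\delta_M^2 .
\end{equation}

Let $g(y)=\Pr_x[f(x,y)\ne P(x,y)]$. Then $\E\delta_M^2=\E[g(y)g(y')]$, where $y$ and $y'$ are the slice parts of two independent points of a random $Q_M$. Given $y$, the string $y'$ is at Hamming distance $2j$ with probability $p_j=\binom mj2^{-m}$, and it is uniform among the $\binom mj^2$ such strings. Its density $\omega$ with respect to the uniform distribution is therefore $\beta/p_j$, where $\beta=\binom{2m}m4^{-m}\le(\pi m)^{-1/2}$.

Put $\lambda_j=1+(2j-m)^2/m$. Then $\sum_jp_j\lambda_j=2$, and comparison with an integral gives $\sum_j1/\lambda_j\le1+\pi\sqrt m/2$. By Cauchy--Schwarz,
\[
\|\omega\|_{3/2}^3=\beta\Big(\sum_j\sqrt{p_j}\Big)^2\le\frac{2+\pi\sqrt m}{\sqrt{\pi m}}\le3 .
\]
H\"older's inequality now gives $\E[g(y')\mid y]\le\|\omega\|_{3/2}\|g\|_3\le(3\delta)^{1/3}$. Hence $\E\delta_M^2\le\delta(3\delta)^{1/3}\le2^{-d-2}\delta$. Taking expectations in \eqref{eq:quad} finishes the proof.
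\end{proof}

\subsection{Large distance case}

For a pair $e=\{a,b\}\subseteq[2m]$, let $H_e=\{(x,y)\in X:y_a\ne y_b\}$. This is a copy of $\bool^{r+1}\times\bool^{2m-2}_{m-1}$, and the identification preserves degree. The next lemma follows the argument of~\cite[Section 6]{ABSSW}.

\begin{lemma}[{\bf Large distance}]\label{lem:large}
If $m>m_0$ and $\delta_d(f)>\eps_1$, then fewer than $2t^2$ pairs $e$ satisfy $\delta_d(f|_{H_e})\le\eps_0$.
\end{lemma}

\begin{proof}
Otherwise, $t$ such pairs form a star or a matching. They give independent substitutions $\rho_i:y_{b_i}\mapsto1-y_{a_i}$, with hyperplanes $H_i\subseteq X$. After relabeling, these pairs avoid the last $2d$ slice coordinates. Choose standard polynomials $P_i$ of degree at most $d$ that are within distance $\eps_0$ of $f$ on $H_i$.

Suppose $\rho_i\rho_j(P_i-P_j)\ne0$. Then this polynomial remains nonzero under some assignment to $y_{a_i}$ and $y_{a_j}$. Together with the two substitutions, the assignment fixes three or four slice coordinates, at most two of them to each value. This defines a mixed domain $X'\subseteq H_i\cap H_j$ whose density in $X$ is at least $(m)_2^2/(2m)_4\ge1/16$.

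By Observation~\ref{obs:D} and Lemma~\ref{lem:dist}, $P_i$ and $P_j$ differ on at least a $2^{-6d}$ fraction of $X'$. At each such point, one of them differs from $f$. This gives $2^{-6d-4}\le2\eps_0$, which is false.

Lemma~\ref{lem:glue} therefore gives a polynomial $P$ of degree at most $d$ that equals $P_i$ on each $H_i$. Now reveal the coordinates $y_{a_1},y_{b_1},y_{a_2},y_{b_2},\dots$ of a random point of $X$. At each stage, between $m/2$ and $m$ zeros remain, and likewise for ones. So $y_{b_i}$ differs from $y_{a_i}$ with conditional probability at least $1/3$. Consequently
\[
\delta(f,P)\le t\eps_0+(2/3)^t\le2^{-12d}+2^{-14d}\le\eps_1 ,
\]
a contradiction.
\end{proof}

\subsection{Putting everything together}

\begin{proposition}\label{prop:balanced}
Every $f:\bool^r\times\bool^{2m}_m\to G$ satisfies $\Lambda(f)\ge2^{-O(d)}\delta_d(f)$.
\end{proposition}

\begin{proof}
Set $c_m=8^{-m_0}$ for $m\le m_0$, and $c_m=(1-2t^2/m^2)\,c_{m-1}$ for $m>m_0$. We prove by induction on $m$, for all $r$, that
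\[
\Lambda(f)\ge c_m\min\{\delta_d(f),\eps_0\}.
\]
Lemma~\ref{lem:base} covers $m\le m_0$, and Lemma~\ref{lem:small} covers $\delta_d(f)\le\eps_1$. In the remaining case we use $\Lambda(f)=\E_e\Lambda(f|_{H_e})$, where $e$ is uniform among the $\binom{2m}2\ge m^2$ pairs. Lemma~\ref{lem:large} and the induction hypothesis give $\Lambda(f)\ge(1-2t^2/m^2)\,c_{m-1}\eps_0$, as required.

Finally, $c_m\ge8^{-m_0}\exp\big(-\sum_{i>m_0}4t^2/i^2\big)\ge8^{-m_0}e^{-t}=2^{-O(d)}$, and $\min\{\delta_d(f),\eps_0\}\ge\eps_0\delta_d(f)$.
\end{proof}

\section{Imbalanced Slices}\label{sec:imbalanced}

\subsection{An agreement theorem}

Let $V$ be a set of size $N$, and let $d\le\ell\le N$. Suppose each $S\in\binom V\ell$ carries a function $L_S:\binom S{\le d}\to\Sigma$, where $\Sigma$ is any alphabet. We say that $S$ and $S'$ \emph{conflict} if $L_S(A)\ne L_{S'}(A)$ for some $A\subseteq S\cap S'$. For $|A|\le d$, let $L(A)$ be a most frequent value of $L_S(A)$ among the sets $S\supseteq A$.

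\begin{theorem}[{\bf Agreement with single-exponential loss}]\label{thm:agree}
Suppose that, for every feasible $i\ge\lfloor3\ell/4\rfloor$, a uniformly random pair with $|S\cap S'|=i$ conflicts with probability at most $\gamma$. Then
\[
\Pr_S\big[L_S(A)\ne L(A)\text{ for some }A\subseteq S\big]\le80\cdot30^d\,\gamma .
\]
\end{theorem}

The difficulty is that a union bound over the sets $A$ would lose a factor of about $\ell^d$. We avoid it with a maximal inequality. All norms below are $L^2$ norms for uniform measures. Define $K_0,K_1:L^2(V\times\bool)\to L^2(V)$ by
\[
(K_0h)(x)=\tfrac12h(x,0)+\tfrac12\E_{v\in V}h(v,1),\qquad(K_1h)(x)=h(x,1).
\]
For $I\subseteq[\ell]$, let $K_I$ be the tensor product with factor $K_1$ at the positions in $I$ and factor $K_0$ elsewhere.

\begin{lemma}[{\bf Maximal inequality}]\label{lem:max}
Every $g:(V\times\bool)^\ell\to\mathbb R$ satisfies
\[
\E_{x\in V^\ell}\ \max_{|I|\le d}\,(K_Ig)(x)^2\le4^d\|g\|^2 .
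\]
\end{lemma}

\begin{proof}
Let $J=K_1-K_0$. Write $h(\cdot,b)=\mu_b+h_b$, where $\mu_b$ is a constant and $h_b$ has mean zero. Then
\[
K_0h=\tfrac12(\mu_0+\mu_1)+\tfrac12h_0,\qquad Jh=\tfrac12(\mu_1-\mu_0)+h_1-\tfrac12h_0 .
\]
Using $\|h_1-\frac12h_0\|^2\le\frac32\|h_1\|^2+\frac34\|h_0\|^2$, we obtain
\[
\|K_0h\|^2+\tfrac13\|Jh\|^2\le\tfrac12\big(\mu_0^2+\mu_1^2+\|h_0\|^2+\|h_1\|^2\big)=\|h\|^2 .
\]
So the positive semidefinite operator $K_0^*K_0+\frac13J^*J$ has norm at most $1$, and so does its $\ell$-th tensor power. Let $g_B$ be the result of applying $J$ to $g$ at the positions in $B$, and $K_0$ elsewhere. Expanding the tensor power gives $\sum_{B\subseteq[\ell]}3^{-|B|}\|g_B\|^2\le\|g\|^2$.

Since $K_Ig=\sum_{B\subseteq I}g_B$, Cauchy--Schwarz gives the pointwise bound
\[
(K_Ig)^2\le\Big(\sum_{B\subseteq I}3^{|B|}\Big)\sum_{B\subseteq[\ell]}3^{-|B|}g_B^2=4^{|I|}\sum_{B\subseteq[\ell]}3^{-|B|}g_B^2 .
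\]
The last sum does not depend on $I$. Take the maximum over $|I|\le d$, and then the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agree}]
\emph{Step 1: all intersection sizes.} Take a uniform pair $(S,S')$ with any prescribed intersection size. Order $S\setminus S'$ and $S'\setminus S$ at random. Transform $S$ into $S'$ by exchanging their elements in four batches, of fixed sizes at most $\lceil\ell/4\rceil$. All five sets contain $S\cap S'$. Each consecutive pair is uniform with an intersection size covered by the hypothesis. So $S$ and $S'$ conflict with probability at most $4\gamma$. The same bound holds for every distribution on pairs that is invariant under permutations of $V$.

\emph{Step 2: passing to a product space.} A \emph{completion} of $x\in V^\ell$ is a uniformly random $\ell$-subset of $V$ containing all entries of $x$. For $b\in\bool^\ell$, let $\mathcal N_b(x)$ be the distribution that keeps the entries with $b_i=1$ and resamples the others uniformly.

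Let $g(x,b,S)$ be the probability that $S$ conflicts with a completion of a sample from $\mathcal N_b(x)$. Let $g(x,b)$ be its average over completions $S$ of $x$. By Step 1, $\E g\le4\gamma$ for uniform $x$ and $b$. As $0\le g\le1$, we also have $\|g\|^2\le4\gamma$.

Fix $x$ and a completion $S$. Let $|I|\le d$ and $A=\{x_i:i\in I\}$. Choose $b$ uniformly subject to $b_i=1$ for $i\in I$. Let $b'$ equal $1$ on $I$, and $1-b$ outside $I$. Sample $y\sim\mathcal N_b(x)$ and then $z\sim\mathcal N_{b'}(y)$. Let $S'$ and $S''$ be completions of $y$ and $z$. Then $A\subseteq S\cap S'\cap S''$, and the following hold.
\begin{itemize}
\item The entries of $z$ outside $I$ are independent and uniform. By symmetry, $S''$ is uniform among the $\ell$-sets containing $A$.
\item The sets $S$ and $S'$ conflict with probability at most $2^d\,\E_{b''}g(x,b'',S)$, where $b''$ is uniform in $\bool^\ell$.
\item The sets $S'$ and $S''$ conflict with probability $\E g(y,b')=(K_Ig)(x)$. Indeed, the pairs $(y_i,b'_i)$ are independent. For $i\in I$ the pair is $(x_i,1)$. For $i\notin I$ it is equally likely to be $(x_i,0)$ or $(v,1)$ with $v$ uniform.
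\end{itemize}
If $L_S(A)\ne L(A)$, then $L_{S''}(A)\ne L_S(A)$ with probability at least $1/2$. In that case
\[
2^d\,\E_{b''}g(x,b'',S)\ge\tfrac14\qquad\text{or}\qquad\max_{|I|\le d}(K_Ig)(x)\ge\tfrac14 .
\]
Neither event depends on $A$. Now let $x$ be uniform and let $S$ be a completion of $x$. By Markov's inequality and Lemma~\ref{lem:max},
\begin{equation}\label{eq:entries}
\Pr\big[L_S(A)\ne L(A)\text{ for some set $A$ of entries of }x\big]\le(4\cdot2^d+16\cdot4^d)\,4\gamma\le80\cdot4^d\gamma .
\end{equation}

\emph{Step 3: returning to sets.} The set $S$ is uniform. Let $R$ be the number of distinct entries of $x$, which is independent of $S$. Given $S$ and $R$, the entries of $x$ form a uniform $R$-subset of $S$. So, given $S$, they contain a fixed $j$-subset of $S$ with probability $\E[(R)_j]/(\ell)_j$.

Any $j$ given elements of $V$ each occur exactly once in $x$ with probability $(\ell)_jN^{-j}(1-j/N)^{\ell-j}$. Hence
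\[
\frac{\E[(R)_j]}{(\ell)_j}\ge\frac{(N)_j}{N^j}\Big(1-\frac jN\Big)^{N-j}\ge e^{-2j}.
\]
For each $S$ on which $L_S$ differs from $L$, apply this to one set $A$ where they differ. The theorem follows from \eqref{eq:entries}, since $4e^2<30$.
\end{proof}

\subsection{Constructing the global polynomial}

Set $u=\max\{2k,k+2d\}$, so that $u<3k$. For $U\subseteq[n]$, let $X_U$ be the set of points of $\bool^n_k$ supported in $U$. The device of fixing $2d$ coordinates in the next proof is taken from~\cite[Section 8]{ABSSW}.

\begin{lemma}[{\bf Restriction to smaller slices}]\label{lem:restrict}
Let $d<k$, $n>u$ and $f:\bool^n_k\to G$. Put $\eta=\E_U[\delta_d(f|_{X_U})]$, where $U$ is a uniform $u$-subset of $[n]$. Then $\delta_d(f)\le2^{O(d)}\eta$.
\end{lemma}

\begin{proof}
By averaging, some set $D$ of size $2d$ satisfies $\E[\delta_d(f|_{X_U})\mid U\supseteq D]\le\eta$. Relabel so that $D$ consists of the last $2d$ coordinates. Let $V=[n]\setminus D$ and $\ell=u-2d\ge k$.

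For $S\in\binom V\ell$, let $P_S$ be a standard polynomial of degree at most $d$, in the variables of $S\cup D$, that is nearest to $f$ on $X_{S\cup D}$. Write
\[
P_S=\sum_{A\subseteq S,\ |A|\le d}x^A\,L_S(A),
\]
where $L_S(A)$ is a polynomial of degree at most $d-|A|$ in the variables of $D$. For $B\subseteq D$ with $|B|\le k$, the fraction of points $x\in X_{S\cup D}$ with $x\cap D=B$ is
\begin{equation}\label{eq:class}
\frac{(k)_{|B|}\,(u-k)_{2d-|B|}}{(u)_{2d}}\ge(3e)^{-2d}\ge2^{-7d}.
\end{equation}
These classes are the orbits of the permutations of $S$. So any distribution on $X_{S\cup D}$ invariant under these permutations has density at most $2^{7d}$.

\paragraph{Pairwise consistency.} Let $(S,S')$ be uniform with a prescribed intersection size, at least $\lfloor3\ell/4\rfloor$. Put $W=(S\cap S')\cup D$. A point of $X_W$ has at least $u-k-\lceil\ell/4\rceil$ zeros in $W$. This number is at least $k/2$ if $k\ge2d$, and at least $d$ if $k<2d$. In both cases it is at least $\max\{d,u/4\}$, and so is $k$. Thus Lemma~\ref{lem:dist} applies to $X_W$.

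If $S$ and $S'$ conflict, then setting the variables outside $W$ to zero turns $P_S-P_{S'}$ into a nonzero polynomial. It is standard by Observation~\ref{obs:D}. So $P_S$ and $P_{S'}$ differ on at least a $2^{-6d}$ fraction of $X_W$.

Let $x$ be uniform in $X_W$. Given $S$, the distribution of $x$ is invariant under permutations of $S$, and likewise for $S'$. Therefore
\[
\Pr[P_S(x)\ne P_{S'}(x)]\le\Pr[P_S(x)\ne f(x)]+\Pr[P_{S'}(x)\ne f(x)]\le2^{7d+1}\eta .
\]
The hypothesis of Theorem~\ref{thm:agree} thus holds with $\gamma=2^{13d+1}\eta$.

\paragraph{The global polynomial.} Let $P=\sum_Ax^AL(A)$, summed over $A\in\binom V{\le d}$. Each $L(A)$ is one of the polynomials $L_S(A)$, so $P$ has degree at most $d$. By Theorem~\ref{thm:agree}, $P$ equals $P_S$ on $X_{S\cup D}$ for all but a $2^{O(d)}\eta$ fraction of the sets $S$. Hence, for uniform $S$ and uniform $x\in X_{S\cup D}$, we have $\Pr[f(x)\ne P(x)]\le2^{O(d)}\eta$.

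Conditioned on $x\cap D=B$, the point $x$ is uniform among all points of $\bool^n_k$ that meet $D$ in $B$. By \eqref{eq:class}, this conditioning increases the error probability by a factor of at most $2^{7d}$. This holds for every $B$ that occurs in $\bool^n_k$, so $\delta(f,P)\le2^{O(d)}\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}(a)]
First suppose $n\le u$. If $k\ge2d$, then $n=2k$ and Proposition~\ref{prop:balanced} applies. If $k<2d$, then $n<4d$. In this case Proposition~\ref{prop:char} gives $\Lambda(f)\ge2^{-n}2^{-k}\ge2^{-6d}$ whenever $\delta_d(f)>0$.

Now suppose $n>u$. A uniform $k$-matching inside a uniform $u$-set $U$ is a uniform $k$-matching of $[n]$. The case just proved and Lemma~\ref{lem:restrict} give
\[
\Lambda(f)=\E_U\Lambda(f|_{X_U})\ge2^{-O(d)}\,\E_U\delta_d(f|_{X_U})\ge2^{-O(d)}\delta_d(f).\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}

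All tests in this section have perfect completeness. We start from a standard interpolation fact, whose $\Z_2$ case underlies the lower bound of~\cite{AKKLR}.

\begin{lemma}\label{lem:interp}
Let $j\ge0$ and $Y\subseteq\bool^n$ with $|Y|<2^{j+1}$. Then every function $f:Y\to G$ is degree-$j$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. The case $|Y|\le1$ is clear. Otherwise, some coordinate $x_i$ splits $Y$ into nonempty parts $Y_0$ and $Y_1$. Up to complementing $x_i$, we have $|Y_1|<2^j$. Interpolate $f$ on $Y_0$ by a polynomial $P_0$ of degree at most $j$. Then interpolate $f-P_0$ on $Y_1$ by a polynomial $P_1$ of degree at most $j-1$. The polynomial $P_0+x_iP_1$ agrees with $f$ on $Y$.
\end{proof}

So a test with fewer than $2^{d+1}$ queries never rejects. Next, given $f$, subtract its nearest polynomial and permute the coordinates at random. The resulting function has the same distance $\delta_d(f)$. A $q$-query test sees only zeros, and therefore accepts, with probability at least $1-q\,\delta_d(f)$. Thus both the number of queries and the rejection probability in Theorem~\ref{thm:z2} are optimal, the latter up to a constant factor. It remains to discuss the range of $n$ and $k$.

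\begin{proposition}\label{prop:lower}
Let $G=\Z_2$, $9d\le k\le n/2$, $0\le j\le d$ and $p_j=(k)_j/(n)_j$. Suppose a non-adaptive test rejects every $f$ with $\delta_d(f)\ge p_j/4$ with probability at least $1/2$. Then it makes at least $2^{d-j}/p_j$ queries.
\end{proposition}

\begin{proof}
For a $j$-set $J$, the points containing $J$ form a slice of density $p_j$. It has $n'=n-j$ coordinates and $N=\binom{n'}{k-j}$ points. Since $8d\le k-j\le n'/2$, we have $N\ge\binom{n'}{d+3}\ge18\binom{n'}{\le d}$. So this slice carries at most $2^{N/18}$ degree-$d$ functions. A Hamming ball of radius $N/4$ has at most $2^{0.82N}$ elements, so some function on this slice is at distance at least $1/4$ from all of them. Extending it by zero gives a function $f_J$ with $\delta_d(f_J)\ge p_j/4$.

Choose $J$ uniformly, and let $Y_J$ be the set of queried points that contain $J$. If $|Y_J|<2^{d-j+1}$, then by Lemma~\ref{lem:interp} all answers agree with $x^JR$ for some $R$ of degree at most $d-j$. In that case the test accepts $f_J$. With $q$ queries we have $\E|Y_J|\le qp_j$, so Markov's inequality gives $1/2\le qp_j2^{j-d-1}$.
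\end{proof}

Let $9d\le k\le n/2$ and $s=n-2k$, and suppose that $C(2^d+1/\eps)$ non-adaptive queries suffice for every $\eps$. Take the least $j$ with $p_j\le2^{-d}$, so that $1\le j\le d$. Put $\eps=p_j/4$. Then $2^d+1/\eps\le5/p_j$, and Proposition~\ref{prop:lower} gives $2^{d-j}\le5C$. On the other hand,
\[
2^{-d}<p_{j-1}=2^{-(j-1)}\prod_{i=0}^{j-2}\Big(1-\frac{s+i}{n-i}\Big)\le2^{-(j-1)}\exp\Big(-\frac{(j-1)s+\binom{j-1}2}{n}\Big).
\]
Hence $(j-1)s+\binom{j-1}2\le n\ln(10C)$. Since $j\ge d-\log_2(5C)$ and $d+s\le n$, it follows that $d(d+s)=O_C(n)$. So for $k\ge9d$, the hypothesis of Theorem~\ref{thm:z2} cannot be relaxed by more than a constant factor.

\end{document}
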